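# The exact convergence rate of inverse iteration for the Monge–Ampère eigenvalue problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Abedin–Kitagawa inverse iteration converges geometrically with ratio $n/(2n+2)$ on every bounded convex domain in $\mathbb R^n$. The constants depend only on $n$, the ratio is optimal on every domain, and we identify the leading term of the error. Behind this lies an exact spectral gap: on every convex domain, the first two eigenvalues of the Monge–Ampère operator linearized at its eigenfunction have ratio $2+2/n$. We also obtain a dual variational principle for the eigenvalue, and we settle Le's question on the convergence of inverse iteration for Hessian operators.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex domain. There is a unique $\lambda>0$ for which
$$\det D^2w=\lambda|w|^n\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega$$
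has a nonzero convex solution. This solution is smooth in $\Omega$ and unique up to a positive factor. Among convex functions vanishing on $\partial\Omega$, it minimizes
$$R(u)=\frac{\int_\Omega|u|\det D^2u}{\int_\Omega|u|^{n+1}}.$$
These facts are due to Lions [Li] and Tso [T] for smooth uniformly convex domains, and to Le [L1] in general.

Abedin and Kitagawa [AK] introduced the iteration
$$\det D^2u_{k+1}=R(u_k)|u_k|^n\ \text{ in }\Omega,\qquad u_{k+1}=0\ \text{ on }\partial\Omega.\tag{1.1}$$

**Previous results.** It was shown in [AK], for a class of initial data, that $u_k$ converges uniformly to an eigenfunction $u_\infty\ne0$. Le [L2] extended this to all convex $u_0$ with $0<R(u_0)<\infty$. He also bounded $R(u_k)-\lambda$ by a multiple of $\|u_k-u_\infty\|_{L^1}$, and his monotonicity formulas imply $R(u_k)-\lambda=o(1/k)$. Convergence has since been proved for more general measures [LZ, L4] and for an inexact version of the scheme [CLYY]. To my knowledge, no rate of convergence of $u_k$ was known.

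Throughout the paper,
$$\theta=\frac{n}{2n+2}.$$

**Theorem A.** Let $\Omega\subset\mathbb R^n$ be any bounded convex domain, and let $u_0$ be any convex function with $0<R(u_0)<\infty$.

1. There is a constant $C$, depending only on $n$, such that for all $k\ge2$,
$$\|u_k-u_\infty\|_\infty\le C\theta^k\|u_\infty\|_\infty,\qquad 0\le R(u_k)-\lambda\le C\theta^{2k}\lambda .$$
For $k\ge n+2$ we also have $|u_k-u_\infty|\le C\theta^k|u_\infty|$ pointwise.

2. There is $a\in\mathbb R^n$ such that
$$\theta^{-k}(u_k-u_\infty)\to u_\infty\,(a\cdot\nabla u_\infty)\quad\text{uniformly in }\Omega,$$
$$\theta^{-2k}\big(R(u_k)-\lambda\big)\to\frac{(n+1)(n+2)}2\,\lambda\,\frac{\int|u_\infty|^{n+1}(a\cdot\nabla u_\infty)^2}{\int|u_\infty|^{n+1}}.$$

3. On every $\Omega$ there are initial data for which $a\neq0$. Thus neither rate can be improved on any domain.

In the plane, for example, the ratio is $1/3$ for the eigenfunction and $1/9$ for the eigenvalue, on a disk and on a triangle alike. For the Laplacian, the corresponding ratio $\lambda_1/\lambda_2$ depends on the domain and can be arbitrarily close to $1$.

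The next theorem explains why the domain plays no role. Write $(w^{ij})=(D^2w)^{-1}$. The linearization of $v\mapsto(\lambda^{-1}\det D^2v)^{1/n}$ at $w$ is $-\mathcal L$, where
$$\mathcal L\phi=-\tfrac1n|w|\,w^{ij}\phi_{ij}.$$
We give $\mathcal L$ Dirichlet conditions by taking its Friedrichs extension from $C_c^\infty(\Omega)$ in $L^2(|w|^{n-1}dx)$.

**Theorem B.** On every bounded convex domain, the spectrum of $\mathcal L$ in $(-\infty,2+2/n]$ consists of exactly two points. The first is the simple eigenvalue $1$, with eigenfunction $w$. The second is the eigenvalue $2+2/n=1/\theta$, with the $n$-dimensional eigenspace $\{w\,(a\cdot\nabla w):a\in\mathbb R^n\}$.

Linearization alone does not give constants independent of $\Omega$ and $u_0$. For that we use a nonlinear form of the gap, which is dual to the Rayleigh principle.

**Theorem C.** On every bounded convex domain,
$$\lambda^{\frac1{n+2}}=\max_v\ \frac{\int_\Omega\big(|v|^{-n}\det D^2v\big)^{\frac1{n+2}}\,|v|^{n+1}}{\int_\Omega|v|^{n+1}},\tag{1.2}$$
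where the maximum is over $v\in C(\overline\Omega)\cap C^2(\Omega)$ with $D^2v>0$ in $\Omega$ and $v=0$ on $\partial\Omega$. The formula fails if $\frac1{n+2}$ is replaced on both sides by a larger exponent. Moreover, the iterates (1.1) satisfy the explicit enclosure
$$\frac{R(u_{k+1})^{n+2}}{R(u_k)^{n+1}}\le\lambda\le R(u_{k+1})\qquad(k\ge2).\tag{1.3}$$

Finally, let $\sigma_p$ be the $p$-Hessian operator and let $R_p(u)=\int|u|\sigma_p(D^2u)/\int|u|^{p+1}$. Le [L3] introduced a nondegenerate inverse iteration of the form
$$\sigma_p(D^2u_{k+1})=R_p(u_k)|u_k|^p+\varepsilon_k\ \text{ in }\Omega,\qquad u_{k+1}=0\ \text{ on }\partial\Omega,\tag{1.4}$$
with $\varepsilon_k=(k+1)^{-2}$, and proved that $R_p(u_k)$ converges to the eigenvalue. Convergence of $u_k$ for $2\le p\le n-1$ is posed as an open problem in [L3, Remark 5.3] and again in [L2, §4].

**Theorem D.** Let $1\le p\le n$, and let $\Omega$ be a smooth, bounded, uniformly $(p-1)$-convex domain. Let $\varepsilon_k\ge0$ be summable. Let $u_k\in C^2(\overline\Omega)$, $k\ge1$, be nonzero $p$-admissible functions that vanish on $\partial\Omega$ and satisfy (1.4). Then $u_k$ converges uniformly to a nonzero $p$-Hessian eigenfunction.

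**Sources of the methods.** The volume formula for the energy in Lemma 3.1 is equivalent to a Legendre transform identity used by Zhou [Z] and Gu [G]. Zhou combined it with Brunn–Minkowski theory to prove uniqueness for $\det D^2u=|u|^q$, $q>n$. The use of Hölder's inequality in (1.2) parallels Lutwak's treatment of affine surface area [Lu]. Proposition 5.2 is a dimensional Brascamp–Lieb inequality of the kind studied in [BoL, N], and we prove it by the standard $L^2$ method. What matters here is that its Dirichlet form is exactly that of the linearized Monge–Ampère operator.

## 2. Preliminaries

Theorems A–C are affine invariant. By John's lemma we may therefore assume, until Section 7, that $B_1\subset\Omega\subset B_n$. The letters $c,C$ denote positive constants depending only on $n$. By [L1, Theorem 1.1], $c\le\lambda\le C$. We write $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $\|\cdot\|=\|\cdot\|_{L^{n+1}(\Omega)}$.

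It is convenient to change signs. Let $\mathcal K$ be the set of nonzero concave $U\in C(\overline\Omega)$ vanishing on $\partial\Omega$, and let
$$\mathcal K^2=\{U\in\mathcal K\cap C^2(\Omega):D^2U<0\}.$$
For $U\in\mathcal K$ put
$$E(U)=\int U\det(-D^2U),\quad R(U)=\frac{E(U)}{\|U\|^{n+1}},\quad \delta(U)=\log\frac{R(U)}\lambda\ge0,\quad d\nu_U=\frac{U^{n+1}dx}{\|U\|^{n+1}}.$$
Concavity gives $U\ge c\|U\|_\infty d$ and $|\nabla U|\le U/d$. Let $W=-w\in\mathcal K^2$, normalized by $\max W=1$.

For $0\le f\in L^n(\Omega)$, let $Sf$ be the concave Aleksandrov solution of
$$\det(-D^2Sf)=\lambda f^n,\qquad Sf=0\ \text{ on }\partial\Omega.$$
Then $SW=W$. For $k\geq1$, the scheme (1.1) reads
$$-u_{k+1}=e^{\delta(-u_k)/n}\,S(-u_k).\tag{2.1}$$

We use the comparison principle, Aleksandrov's maximum principle and Caffarelli's interior estimates as presented in [F]. The operator $S$ is monotone and positively homogeneous of degree one. Minkowski's determinant inequality holds for Monge–Ampère measures (see [L4, §1]), so comparison gives $S(f+g)\le Sf+Sg$. Hence
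$$|Sf-Sg|\le S|f-g|.\tag{2.2}$$

**Lemma 2.1.** For $j=1,\dots,n$ we have $S^jf\le C\|f\|_{L^n}\,d^{j/n}$.

*Proof.* The case $j=1$ is Aleksandrov's maximum principle. It remains to show that $S(d^{j/n})\le Cd^{(j+1)/n}$ for $1\le j\le n-1$.

Given a point of $\Omega$, take a nearest boundary point as the origin and choose coordinates in which the given point is $(0,d)$. Then $\Omega\subset\{|x'|<2n,\ 0<x_n<2n\}$. For $\psi=x_n^\alpha(|x'|^2+K)$ we have
$$\det D^2\psi=2^{n-1}x_n^{n\alpha-2}\big[\alpha(\alpha-1)K-\alpha(\alpha+1)|x'|^2\big].$$
Take $\alpha=(j+1)/n$ if $j\le n-2$, and $\alpha=(n+1)/n$ if $j=n-1$. Choose $K$ with the sign of $\alpha-1$ and with $|K|\ge4n^2$ so large that the bracket is at least $1$. Since $D^2_{x'}\psi>0$, the function $\psi$ is convex. Since $n\alpha-2\le j$ and $d\le x_n$, we have $\det D^2\psi\ge cd^j$.

If $\alpha<1$, use the barrier $-\psi$. If $\alpha>1$, use $C'x_n-\psi$ with $C'$ large. In both cases the barrier is concave, nonnegative, and at most $Cx_n^{(j+1)/n}$. Comparison proves the claim. ∎

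Applying the lemma to $W=S^nW$ recovers Le's Lipschitz estimate (see [L2, §1]):
$$cd\le W\le Cd,\qquad|\nabla W|\le C.\tag{2.3}$$

Now let $U\in\mathcal K$ satisfy $c\le\|U\|_\infty\le C$, and let $V=SU$. Then $U\ge cW$, so $cd\le V\le Cd^{1/n}$. It follows that
$$R(V)=\lambda\|V\|^{-n-1}\int VU^n\le C_0\tag{2.4}$$
for a constant $C_0=C_0(n)$, which we take to be at least $2\lambda$.

On each convex set $\{V>t\}$, the function $\lambda U^n$ is Lipschitz and lies between positive constants, with bounds depending only on $n$ and $t$. Caffarelli's estimates therefore give $V\in\mathcal K^2$ and
$$\|V\|_{C^{2,1/2}(\{d>r\})}\le C_{n,r},\qquad C_{n,r}^{-1}I\le-D^2V\le C_{n,r}I\ \text{ in }\{d>r\}.\tag{2.5}$$

## 3. A polarity inequality

**Lemma 3.1.** Let $U,V\in\mathcal K^2$. For $x\in\Omega$ define
$$\ell_x(z)=V(x)+\nabla V(x)\cdot(z-x),\qquad g(x)=\inf_{z\in\Omega}\frac{\ell_x(z)}{U(z)}.$$
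Then $0<g\le V/U$, and
$$E(U)=\int_\Omega g^{-n-1}\,V\det(-D^2V)\,dx,\tag{3.1}$$
$$\int_\Omega g\,d\nu_V\le\frac{\|V\|}{\|U\|}.\tag{3.2}$$

*Proof.* Strict concavity gives $\ell_x>0$ on $\overline\Omega$, so $g>0$. Taking $z=x$ gives $g\le V/U$. The function $g$ is upper semicontinuous, hence measurable.

*Proof of (3.1).* Identify affine functions with $\mathbb R^{n+1}$ through their coefficients, and let $\mathcal A$ be the set of those that are positive on $\overline\Omega$. For $\ell\in\mathcal A$, the minimum $s$ of $\ell/V$ is attained at a unique $x\in\Omega$, and then $\ell=s\ell_x$. Thus
$$(x,s)\mapsto s\ell_x=s\,\big(V(x)-x\cdot\nabla V(x),\ \nabla V(x)\big)$$
is a $C^1$ bijection from $\Omega\times(0,\infty)$ onto $\mathcal A$. Its Jacobian has absolute value $s^nV\det(-D^2V)$.

The set $D_U=\{\ell\in\mathcal A:\inf\ell/U<1\}$ corresponds to $\{s<1/g(x)\}$. Therefore
$$(n+1)|D_U|=\int g^{-n-1}V\det(-D^2V).$$
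The left side does not depend on $V$. Taking $V=U$, for which $g=1$, shows that it equals $E(U)$.

*Proof of (3.2).* On the convex cone $\{(\tau z,\tau):z\in\Omega,\ \tau>0\}\subset\mathbb R^{n+1}$, let $\gamma$ be the measure with Lebesgue density $(n+1)\tau^{-2n-2}$. The power $-1/(2n+2)$ of this density is linear. By the Borell–Brascamp–Lieb inequality [B, BL], $\gamma^{-1/(n+1)}$ is convex under Minkowski combinations. It is also homogeneous of degree one under dilations. Hence, for open subsets $P,Q$ of the cone with finite positive measure, and for $t>0$,
$$\gamma(P+tQ)^{-\frac1{n+1}}\le\gamma(P)^{-\frac1{n+1}}+t\,\gamma(Q)^{-\frac1{n+1}}.\tag{3.3}$$

Let $P_U=\{(\tau z,\tau):\tau U(z)>1\}$. Then
$$\gamma(P_U)=\int_\Omega\int_{1/U(z)}^\infty(n+1)\tau^{-n-2}\,d\tau\,dz=\|U\|^{n+1}.$$
Fix $x\in\Omega$. The map $(\tau z,\tau)\mapsto\tau\ell_x(z)$ is the restriction of a linear functional. It exceeds $1$ on $P_V$ and exceeds $g(x)$ on $P_U$. So if $(\tau x,\tau)\in P_V+tP_U$, then $\tau V(x)>1+tg(x)$. This gives
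$$\gamma(P_V+tP_U)\le\int V^{n+1}(1+tg)^{-n-1}dx.$$
Combining this with (3.3), we obtain
$$\int(1+tg)^{-n-1}d\nu_V\ge\Big(1+t\frac{\|V\|}{\|U\|}\Big)^{-n-1}.$$
Subtract both sides from $1$, divide by $t$, and let $t\downarrow0$. Fatou's lemma gives (3.2). ∎

**Proof of (1.2).** Let $V\in\mathcal K^2$ and $q=V^{-n}\det(-D^2V)$. Apply Lemma 3.1 with $U$ the multiple of $W$ for which $\|U\|=\|V\|$. Then $\lambda=\int g^{-n-1}q\,d\nu_V$ and $\int g\,d\nu_V\le1$. By Hölder's inequality,
$$\int q^{\frac1{n+2}}d\nu_V\le\Big(\int g^{-n-1}q\,d\nu_V\Big)^{\frac1{n+2}}\Big(\int g\,d\nu_V\Big)^{\frac{n+1}{n+2}}\le\lambda^{\frac1{n+2}}.$$
Equality holds for $V=W$.

To see that the exponent is optimal, shear the graph of $W$. For small $a\ne0$, the map $x\mapsto x+aW(x)$ is a diffeomorphism of $\Omega$ with Jacobian $J=1+a\cdot\nabla W$, by (2.3). Define $V\in\mathcal K^2$ by $V(x+aW(x))=W(x)$. At corresponding points, $\nabla V=\nabla W/J$, and so $q=\lambda J^{-n-2}$. Also $\|V\|=\|W\|$, because $\int W^{n+1}\nabla W=0$. Thus $V$ attains the maximum in (1.2). Since $q$ is not constant, every higher power mean of $q$ exceeds $\lambda$. ∎

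## 4. The rate of convergence

Put
$$\alpha_n=\frac{(n+1)(3n+2)}2,\qquad\beta_n=\frac{n^2(n+1)}{2(n+2)},\qquad\text{so that}\qquad\frac{\beta_n}{\alpha_n+\beta_n}=\theta^2.$$

**Lemma 4.1.** Let $U\in\mathcal K^2$ with $R(U)<\infty$, and let $V=SU$. Set
$$\kappa=\frac{\|U\|}{\|V\|},\qquad y=\frac U{\kappa V},\qquad s=\int(y-1)^2d\nu_V,\qquad\Delta=\delta(U)-\delta(V).$$
Then
$$\delta(V)\le(n+1)\Delta,\qquad s\le\Delta,\qquad0\le n\log\kappa\le\delta(U).\tag{4.1}$$
If moreover $\|y-1\|_\infty\le\epsilon\le\epsilon_0$, where $\epsilon_0=\epsilon_0(n)>0$ is small, then
$$\Delta\ge(\alpha_n-C\epsilon)s,\qquad\delta(V)\le(\beta_n+C\epsilon)s,\tag{4.2}$$
and consequently
$$\delta(V)\le(\theta^2+C\epsilon)\,\delta(U).\tag{4.3}$$

*Proof.* Write $\langle\cdot\rangle$ for integration against $\nu_V$. We have $\langle y^{n+1}\rangle=1$ and $V^{-n}\det(-D^2V)=\lambda\kappa^ny^n$. Hence $e^{\delta(V)}=\kappa^n\langle y^n\rangle$. Lemma 3.1, applied to $U/\kappa$ and $V$, provides $g>0$ with
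$$e^\Delta=\frac{\langle g^{-n-1}y^n\rangle}{\langle y^n\rangle},\qquad gy\le1,\qquad\langle g\rangle\le1.\tag{4.4}$$
Formula (1.2) gives
$$e^{\delta(V)}\le\frac{\langle y^n\rangle}{\langle y^{n/(n+2)}\rangle^{n+2}}.\tag{4.5}$$

The function $\varphi(r)=\log\langle y^r\rangle$ is convex and vanishes at $0$ and at $n+1$. So $b:=-\varphi(n)\ge0$, and $\varphi(r)\ge(r-n-1)b$ for $r\notin(n,n+1)$. By (4.4) and (4.5),
$$\Delta\ge\varphi(2n+1)+b\ge(n+1)b,\qquad\delta(V)\le-b-(n+2)\varphi\big(\tfrac n{n+2}\big)\le(n+1)^2b.$$
This proves the first inequality in (4.1). The third follows from $n\log\kappa=\delta(V)+b$. For the second, integrate
$$(y-1)^2\le(y-1)^2(1+2y+\dots+ny^{n-1})=ny^{n+1}-(n+1)y^n+1$$
to get $s\le(n+1)(1-e^{-b})\le\Delta$.

Now suppose $|y-1|\le\epsilon$. The relation $\langle y^{n+1}\rangle=1$ gives $\langle y-1\rangle=-\frac n2s+O(\epsilon s)$. So for each fixed $r$,
$$\langle y^r\rangle=1+\tfrac12r(r-n-1)s+O(\epsilon s).\tag{4.6}$$
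Inserting (4.6) in (4.5) gives the second inequality in (4.2).

For the first, put $h=1-gy\in[0,1)$. By (4.4) and (4.6),
$$\langle h/y\rangle\ge\langle y^{-1}\rangle-1\ge\tfrac{n+2}2s-C\epsilon s.$$
Also $g^{-n-1}=y^{n+1}(1-h)^{-n-1}\ge y^{n+1}(1+(n+1)h)$. Since $h\ge0$,
$$\begin{aligned}\langle g^{-n-1}y^n\rangle&\ge\langle y^{2n+1}\rangle+(n+1)(1-\epsilon)^{2n+2}\langle h/y\rangle\\&\ge1+\tfrac12\big[n(2n+1)+(n+1)(n+2)\big]s-C\epsilon s.\end{aligned}$$
Divide by $\langle y^n\rangle=1-\frac n2s+O(\epsilon s)$ and take logarithms, using $s\le\epsilon^2$. This gives $\Delta\ge(\alpha_n-C\epsilon)s$.

Finally, (4.2) yields $\delta(V)\le(\beta_n/\alpha_n+C\epsilon)(\delta(U)-\delta(V))$, which implies (4.3). ∎

The first inequality in (4.1) is the lower bound in (1.3), so Theorem C is proved. That inequality can also be written as
$$\delta(SU)\le\frac{n+1}{n+2}\,\delta(U).\tag{4.7}$$

**Proposition 4.2.** Let $V_0\in\mathcal K^2$ satisfy $\frac12\le\|V_0\|_\infty\le2$ and $R(V_0)\le C_0$. Put
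$$V_k=S^kV_0,\qquad\delta_k=\delta(V_k),\qquad\omega=\|V_1-V_0\|_\infty+\delta_0^{1/2}.$$
Then $\omega\le C$, and $V_k$ converges to $V_\infty=c_\infty W$ for some $c_\infty\in[c,C]$. Moreover,
$$\delta_k\le C\omega^2\theta^{2k},\qquad\|V_k-V_\infty\|_\infty\le C\omega\theta^k\qquad(k\ge0),$$
$$|V_k-V_\infty|\le C\omega\theta^kW\qquad(k\ge n).$$

*Proof.* By monotonicity of $S$, Lemma 2.1 and (2.3), we have $cW\le V_k\le C$ for all $k$. In particular $\omega\le C$, and (2.5) holds for $V_k$ uniformly in $k\ge1$. Let $\kappa_k,y_k,s_k$ be the quantities in Lemma 4.1 for $U=V_k$, and let $e_k=V_{k+1}-V_k$. By (4.1), $s_k\le\delta_k$ and $0\le\kappa_k-1\le C\delta_k$. Hence
$$\int_\Omega e_k^2\,d^{n-1}dx\le C\delta_k.\tag{4.8}$$

*Step 1: the rate for $\delta_k$.* Splitting $\Omega$ at $d=r$ gives
$$\int|e_k|^n\le C\int e_k^2\le C(r+r^{1-n}\delta_k).$$
Optimizing in $r$ gives $\|e_k\|_{L^n}\le C\delta_k^{1/n^2}$. By (2.2) and Lemma 2.1,
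$$|e_{k+n}|\le S^n|e_k|\le C\|e_k\|_{L^n}W.\tag{4.9}$$
Together with (4.7), this shows that for $k\ge n$,
$$\epsilon_k:=\|y_k-1\|_\infty\le C\Big(\frac{n+1}{n+2}\Big)^{k/n^2}.$$
So (4.3) applies for all $k\ge k_0(n)$, and $\prod_{k\ge k_0}(1+C\epsilon_k)\le C$. Since $\delta_k$ is nonincreasing, we conclude that $\delta_k\le C\delta_0\theta^{2k}$ for all $k\geq 0$.

*Step 2: the rate for $V_k$.* We claim that
$$\|e_{k+1}\|_\infty\le\tfrac\theta2\|e_k\|_\infty+C\delta_{k+1}^{1/2}.\tag{4.10}$$
By (2.2), $|e_{k+1}|\le C\|e_k\|_\infty d^{1/n}$. Fix $r=r(n)$ so small that the right side is at most $\frac\theta2\|e_k\|_\infty$ on $\{d\le2r\}$.

Subtracting the equations for $V_{k+2}$ and $V_{k+1}$ gives
$$-a^{ij}\partial_{ij}e_{k+1}=\lambda(V_{k+1}^n-V_k^n),\qquad(a^{ij})=\int_0^1\operatorname{cof}\big(-D^2(V_{k+1}+te_{k+1})\big)dt.$$
The right side is bounded by $C\|e_k\|_\infty$, and by (2.5) the equation is uniformly elliptic in $\{d>r/2\}$. The Krylov–Safonov estimate gives $\|e_{k+1}\|_{C^\alpha(\{d>r\})}\le C\|e_k\|_\infty$ for some $\alpha=\alpha(n)>0$.

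If $d(x)>2r$ and $\tau\le r$, averaging over $B_\tau(x)$ and using (4.8) gives
$$|e_{k+1}(x)|\le C\tau^\alpha\|e_k\|_\infty+C\tau^{-n/2}\delta_{k+1}^{1/2}.$$
Choosing $\tau=\tau(n)$ small proves (4.10).

By Step 1 and (4.10), $\|e_k\|_\infty\le C\omega\theta^k$. By (4.9), $|e_k|\le C\omega\theta^kW$ for $k\ge n$. Summing these bounds gives the stated convergence. The limit satisfies $SV_\infty=V_\infty$ and $cW\le V_\infty\le C$, so it is a multiple of $W$. ∎

**Proof of Theorem A(1).** We have $-u_1\in\mathcal K$. By (2.1), (2.4) and (2.5), Proposition 4.2 applies to $V_0=-u_2/\|u_2\|_\infty$. By (2.1), $-u_{k+2}=t_kV_k$, where $t_{k+1}=e^{\delta_k/n}t_k$. Hence $t_k$ converges to some $t_\infty>0$, and
$$|t_k/t_\infty-1|\le C\theta^{2k}.\tag{4.11}$$
All three estimates now follow from the proposition. ∎

## 5. The linearized operator

We set up the notation for $\sigma_p$, since it is needed again in Section 7. The Monge–Ampère case is $p=n$.

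Let $w=-W\in C^\infty(\Omega)\cap C(\overline\Omega)$ be admissible, with $W>0$ and $\sigma_p(D^2w)=\lambda W^p$ in $\Omega$, and with $W=0$ on $\partial\Omega$. The matrix $A^{ij}=\partial\sigma_p(D^2w)/\partial w_{ij}$ is positive definite and divergence free, and $-A^{ij}W_{ij}=p\lambda W^p$. Let $\nu$ be the probability measure proportional to $W^{p+1}dx$, and define
$$\mathcal Df=-\frac{\partial_i(W^2A^{ij}f_j)}{\lambda W^{p+1}},\qquad\Gamma(f,h)=\frac{A^{ij}f_ih_j}{\lambda W^{p-1}},\qquad\mathcal E(f,h)=\int\Gamma(f,h)\,d\nu.$$
We abbreviate $\Gamma(f)=\Gamma(f,f)$ and $\mathcal E(f)=\mathcal E(f,f)$. The product rule gives
$$-A^{ij}(Wf)_{ij}=p\lambda W^p\big(f+\tfrac1p\mathcal Df\big).\tag{5.1}$$

For admissible $v$, Gårding's inequality states that $A^{ij}v_{ij}\ge p\,\sigma_p(D^2w)^{1-1/p}\sigma_p(D^2v)^{1/p}$. When $p=n$ this is the arithmetic–geometric mean inequality. Writing $v=-WF$, we obtain
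$$F+\tfrac1p\mathcal DF\ge W^{-1}\big(\sigma_p(D^2v)/\lambda\big)^{1/p}.\tag{5.2}$$

The next lemma allows integration by parts with no boundary regularity. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_t=\chi(W/t)\in C_c^\infty(\Omega)$.

**Lemma 5.1.** We have $\mathcal E(\chi_t)\to0$ as $t\downarrow0$. If $f\in C^2(\Omega)$ is bounded and $\mathcal Df$ is bounded below, then $\mathcal E(f)<\infty$ and $\mathcal Df\in L^1(\nu)$. Moreover,
$$\int h\,\mathcal Df\,d\nu=\mathcal E(f,h)$$
for every bounded $h\in C^1(\Omega)$ with $\mathcal E(h)<\infty$.

*Proof.* Testing the equation for $W$ with $(W-t)_+$ shows that $\int_\Omega A^{ij}W_iW_j<\infty$. Since $\mathcal E(\chi_t)$ is at most a constant times $\int_{\{W<2t\}}A^{ij}W_iW_j$, it tends to $0$.

Test the lower bound for $\mathcal Df$ with $\chi_t^2(\sup f-f)\ge0$. For a constant $K$ independent of $t$, this gives
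$$\int\chi_t^2\,\Gamma(f)\,d\nu\le K+K\,\mathcal E(\chi_t)^{1/2}\Big(\int\chi_t^2\,\Gamma(f)\,d\nu\Big)^{1/2}.$$
Hence $\mathcal E(f)<\infty$. Next, $\int\chi_t\mathcal Df\,d\nu=\mathcal E(f,\chi_t)\to0$, so $\mathcal Df\in L^1(\nu)$ by Fatou's lemma. Finally, let $t\downarrow0$ in
$$\int\chi_th\,\mathcal Df\,d\nu=\int\chi_t\Gamma(f,h)\,d\nu+\int h\,\Gamma(f,\chi_t)\,d\nu.\qquad∎$$

In the rest of this section and in Section 6 we take $p=n$. Put $H=-D^2W$. Then $A=\lambda W^nH^{-1}$, so
$$\mathcal Df=-W^{-n-1}\operatorname{div}(W^{n+2}H^{-1}\nabla f),\qquad\Gamma(f)=W\,H^{-1}\nabla f\cdot\nabla f.$$
Since $H^{-1}\nabla(a\cdot\nabla W)=-a$, we have
$$\mathcal D(a\cdot\nabla W)=(n+2)\,a\cdot\nabla W,\qquad\int\nabla W\,d\nu=0.\tag{5.3}$$

**Proposition 5.2.** For every $f\in C^2(\Omega)\cap L^2(\nu)$,
$$(n+2)\operatorname{Var}_\nu(f)\le\mathcal E(f).$$
Equality holds exactly when $f=a_0+a\cdot\nabla W$ with $a_0\in\mathbb R$ and $a\in\mathbb R^n$.

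*Proof.* These functions give equality, by (2.3), (5.3) and Lemma 5.1.

For general $f$ we may assume $\mathcal E(f)<\infty$. Work on the smooth convex domain $\Omega_t=\{W>t\}$, $0<t<1$. Let $\mathcal E_t$ be the energy restricted to $\Omega_t$, and let $\bar f_t$ be the $\nu$-average of $f$ there. Solve the uniformly elliptic conormal problem
$$\mathcal D\psi=f-\bar f_t\ \text{ in }\Omega_t,\qquad X\cdot\nabla W=0\ \text{ on }\partial\Omega_t,\qquad\text{where }X=H^{-1}\nabla\psi.$$
The solution belongs to $C^3(\overline{\Omega_t})$.

Differentiating $HX=\nabla\psi$ shows that $H\,DX$ is symmetric. So $H^{1/2}DX\,H^{-1/2}$ is symmetric, and $Q:=\operatorname{tr}\big((DX)^2\big)$ is its squared Hilbert–Schmidt norm. In particular $Q\ge0$, and $Q$ controls $|DX|^2$ on compact subsets of $\Omega$.

Put $N=n+3$, $\xi=\operatorname{div}X$ and $\eta=X\cdot\nabla W/W$. Direct differentiation gives
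$$\operatorname{div}\Big(W^N\big[(\xi+N\eta)X-(DX)X\big]\Big)=W^N\Big[(\xi+N\eta)^2-N\eta^2-Q-N\frac{HX\cdot X}W\Big].$$
On $\partial\Omega_t$ the field $X$ is tangent. Differentiating $X\cdot\nabla W=0$ along $X$ gives $(DX)X\cdot\nabla W=HX\cdot X$. The outward flux density of the field on the left is therefore $W^N\,HX\cdot X/|\nabla W|\ge0$. Hence the right side has nonnegative integral over $\Omega_t$.

We also have $\mathcal D\psi=-W(\xi+(N-1)\eta)$, $\Gamma(\psi)=W\,HX\cdot X$, and
$$(\xi+(N-1)\eta)^2=\frac{N-1}N\big[(\xi+N\eta)^2-N\eta^2\big]+\frac{\xi^2}N.$$
Combining these facts gives
$$I_t:=\int_{\Omega_t}(f-\bar f_t)^2d\nu\ge(n+2)\,\mathcal E_t(\psi)+\frac{n+2}{n+3}\int_{\Omega_t}QW^2d\nu.$$
Since $\mathcal E_t(f,\psi)=I_t$, expanding the square yields
$$\mathcal E_t(f)-(n+2)I_t\ge\mathcal E_t\big(f-(n+2)\psi\big)+\frac{(n+2)^2}{n+3}\int_{\Omega_t}QW^2d\nu.$$
Letting $t\downarrow0$ proves the inequality.

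If equality holds for $f$, both terms on the right tend to $0$. Then $(n+2)X\to H^{-1}\nabla f$ and $DX\to0$ in $L^2_{\rm loc}(\Omega)$. So $H^{-1}\nabla f$ is a constant vector $-a$, which means that $\nabla f=\nabla(a\cdot\nabla W)$. ∎

**Proof of Theorem B.** By (5.1), the substitution $\phi=Wf$ turns $\mathcal L$ into $1+\frac1n\mathcal D$ on $L^2(\nu)$. The functions $1$ and $\partial_jW$ lie in the form domain, because their products with $\chi_t$ converge to them in the form norm. They are eigenfunctions of $\mathcal D$ with eigenvalues $0$ and $n+2$.

The inequality of Proposition 5.2 extends to the form domain by density. So $\mathcal D\ge n+2$ on the orthogonal complement of the constants. Any eigenfunction with eigenvalue $n+2$ is smooth in $\Omega$, has mean zero, and gives equality in Proposition 5.2. It therefore equals $a\cdot\nabla W$ for some $a$. The map $a\mapsto a\cdot\nabla W$ is injective because $D^2W<0$. ∎

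## 6. The leading term and sharpness

Let $V_k$ be as in Proposition 4.2. After dividing by $c_\infty$, we may assume $V_\infty=W$. Put
$$F_k=V_k/W,\qquad f_k=\theta^{-k}(F_k-1),\qquad m_k=\int f_k\nabla W\,d\nu\in\mathbb R^n.$$
Then $|f_k|\le C$ for $k\ge n$.

**Lemma 6.1.** Whenever $F_k$ is bounded, and in particular for $k\ge n$,
$$|m_{k+1}-m_k|\le C\omega^2\theta^k.$$

*Proof.* The function $F_{k+1}$ is also bounded, by monotonicity of $S$. By (5.2),
$$r_k:=F_{k+1}+\tfrac1n\mathcal DF_{k+1}-F_k\ge0.$$
So Lemma 5.1 applies to $F_{k+1}$. Together with (5.3), it gives
$$\int r_k\,d\nu=\int(F_{k+1}-F_k)\,d\nu,\qquad\int r_k\nabla W\,d\nu=\theta^k(m_{k+1}-m_k).$$
Since $r_k\ge0$ and $|\nabla W|\le C$, it follows that
$$\theta^k|m_{k+1}-m_k|\le C\int W^n(V_{k+1}-V_k)\,dx.$$
By (4.1), $\|V_{k+1}\|\le\|V_k\|$. Convexity of $t^{n+1}$ then gives $\int V_k^n(V_{k+1}-V_k)\le0$. Hence
$$\int W^n(V_{k+1}-V_k)\le\int(W^n-V_k^n)(V_{k+1}-V_k)\le C\omega^2\theta^{2k}.\qquad∎$$

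Thus $m_k$ converges to some $m_\infty$. The matrix $G=\int\nabla W\otimes\nabla W\,d\nu$ is positive definite. Set $a=G^{-1}m_\infty$.

**Proof of Theorem A(2).** We first show that $f_k\to a\cdot\nabla W$ locally uniformly. The bounded functions $\phi_k=Wf_k$ satisfy
$$-\theta\,b_k^{ij}\partial_{ij}\phi_{k+1}=\lambda\Big(\sum_{l=0}^{n-1}V_k^lW^{n-1-l}\Big)\phi_k,\qquad b_k=\int_0^1\operatorname{cof}\big(-D^2((1-t)W+tV_{k+1})\big)dt.$$
By (2.5), the matrices $b_k$ are locally uniformly elliptic, are bounded in $C^{1/2}_{\rm loc}$, and converge locally uniformly to $A$. The Krylov–Safonov and Schauder estimates then bound $\phi_k$ in $C^{2,\alpha}_{\rm loc}$ for large $k$.

Take any sequence of indices tending to infinity. By a diagonal argument, it has a subsequence $k_i$ such that $f_{k_i+j}\to h_j$ in $C^2_{\rm loc}$ for every $j\in\mathbb Z$. The $h_j$ are uniformly bounded, and by (5.1),
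$$Th_{j+1}=h_j,\qquad\text{where }T=\theta\big(1+\tfrac1n\mathcal D\big).$$
In particular each $\mathcal Dh_j$ is bounded. By Lemma 5.1, $T$ is symmetric and positive on the span of the $h_j$, for the inner product $(\cdot,\cdot)$ of $L^2(\nu)$. Hence
$$(h_{j+1},h_{j-1})=(h_{j+1},Th_j)=(h_j,h_j),$$
and so
$$\|h_{j+1}-h_{j-1}\|^2_{L^2(\nu)}=(h_{j+1},h_{j+1})-2(h_j,h_j)+(h_{j-1},h_{j-1}).$$

The sequence $(h_j,h_j)$ is thus convex and bounded on $\mathbb Z$, so it is constant. Therefore $h_{j+1}=h_{j-1}$ for all $j$. Now $T(h_1-h_0)=-(h_1-h_0)$, and positivity of $T$ forces $h_1=h_0$.

It follows that $\mathcal Dh_0=(n+2)h_0$. By Lemma 5.1 and Proposition 5.2, $h_0=a'\cdot\nabla W$ for some $a'$. Dominated convergence gives $Ga'=m_\infty$, so $a'=a$. The limit is independent of the subsequence, and hence $f_k\to a\cdot\nabla W$ locally uniformly.

Since the $f_k$ are uniformly bounded and $W$ vanishes on $\partial\Omega$,
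$$\theta^{-k}(V_k-W)\to W(a\cdot\nabla W)\quad\text{uniformly in }\Omega.$$

For the Rayleigh quotients, put $\Sigma=\int(a\cdot\nabla W)^2d\nu$. Since $\kappa_k=1+O(\theta^{2k})$, dominated convergence gives $\theta^{-2k}s_k\to(1-\theta)^2\Sigma$. By (4.2),
$$(\alpha_n-o(1))\sum_{j\ge k}s_j\le\delta_k\le(\beta_n+o(1))\,s_{k-1}.$$
After multiplication by $\theta^{-2k}$, the two outer expressions have the same limit, because
$$\frac{\alpha_n(1-\theta)^2}{1-\theta^2}=\frac{\beta_n(1-\theta)^2}{\theta^2}=\frac{(n+1)(n+2)}2.$$
Thus $\theta^{-2k}\delta_k\to\frac12(n+1)(n+2)\Sigma$. By (4.11), both limits transfer to $u_k$, after multiplying $a$ by a nonzero scalar. ∎

**Proof of Theorem A(3).** Choose $\zeta\in C_c^\infty(\Omega)$ with $\int\zeta W^n\nabla W\ne0$. Let $-u_0=V_0=W+\epsilon\zeta$ with $\epsilon>0$ small. Then Proposition 4.2 applies to $V_0$, and $-u_k$ is a positive multiple of $V_k$.

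The function $\epsilon\mapsto R(W+\epsilon\zeta)$ is smooth near $0$ and is minimal at $0$. So $\delta_0=O(\epsilon^2)$. By (2.2), $\|V_1-V_0\|_\infty=O(\epsilon)$. Hence $\omega=O(\epsilon)$.

All the $F_k$ are bounded, so Lemma 6.1 gives $m_\infty=m_0+O(\epsilon^2)$. By the choice of $\zeta$, $|m_0|$ is at least a fixed positive multiple of $\epsilon$. Thus $m_\infty\ne0$, and so $a\ne0$, when $\epsilon$ is small. ∎

## 7. Hessian operators: proof of Theorem D

In this section constants may depend on $\Omega$, $u_1$ and $(\varepsilon_k)$. By Wang's theorem [W], there are $\lambda>0$ and an admissible $w=-W\in C^\infty(\Omega)\cap C^{1,1}(\overline\Omega)$, negative in $\Omega$ and zero on $\partial\Omega$, with $\sigma_p(D^2w)=\lambda W^p$. Moreover, $R_p(u)\ge\lambda$ for every nonzero admissible $u\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$.

Put $U_k=-u_k$, $R_k=R_p(u_k)$ and $F_k=U_k/W$. Each $F_k$ is bounded, by Hopf's lemma for the superharmonic function $W$. By (5.2),
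$$F_{k+1}+\tfrac1p\mathcal DF_{k+1}\ge(R_k/\lambda)^{1/p}F_k\ge F_k.\tag{7.1}$$
So Lemma 5.1 applies to $F_{k+1}$.

*Step 1: integral bounds, as in [L2, L3].* Multiply (1.4) by $U_{k+1}$ and use Hölder's inequality:
$$R_{k+1}\|U_{k+1}\|_{L^{p+1}}^p\le R_k\|U_k\|_{L^{p+1}}^p+C\varepsilon_k.$$
Hence $U_k$ is bounded in $L^{p+1}$. Integrating (7.1) gives $\int F_{k+1}d\nu\ge(R_k/\lambda)^{1/p}\int F_kd\nu$. Therefore $\int F_k\,d\nu$ increases to a limit $L\in(0,\infty)$, and $R_k\to\lambda$.

*Step 2: uniform bounds.* Let $u,v\in C^2(\Omega)\cap C(\overline\Omega)$ be admissible and zero on $\partial\Omega$. At points where $D^2(u-v)\ge0$, superadditivity of $\sigma_p^{1/p}$ and Maclaurin's inequality give
$$\big(\det D^2(u-v)\big)^{1/n}\le\sigma_p(D^2u)^{1/p}-\sigma_p(D^2v)^{1/p}.$$
The Aleksandrov–Bakelman–Pucci estimate, applied to $u-v$ and to $v-u$, yields
$$\|u-v\|_\infty\le C\big\|\sigma_p(D^2u)^{1/p}-\sigma_p(D^2v)^{1/p}\big\|_{L^n}.\tag{7.2}$$
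Take $u=u_{k+1}$ and $v=0$, and interpolate between $L^1$ and $L^\infty$:
$$\|U_{k+1}\|_\infty\le C\|U_k\|_{L^n}+C\le\tfrac12\|U_k\|_\infty+C.$$
So the $U_k$ are uniformly bounded.

*Step 3: convergence.* Multiply (7.1) by $1/(1+F_{k+1})$ and integrate. Lemma 5.1 and concavity of the logarithm give
$$\tfrac1p\,\mathcal E\big(\log(1+F_{k+1})\big)\le\int\frac{F_{k+1}-F_k}{1+F_{k+1}}d\nu\le\int\log(1+F_{k+1})\,d\nu-\int\log(1+F_k)\,d\nu.$$
The last two integrals lie in $[0,L]$, so the left side is summable in $k$.

The $F_k$ are locally uniformly bounded by Step 2, and $A$ is positive definite in $\Omega$. Hence $\nabla F_k\to0$ in $L^2_{\rm loc}(\Omega)$. Every subsequence of $F_k$ therefore has a further subsequence converging almost everywhere to a constant. Since $F_kW^{p+1}=U_kW^p$ is uniformly bounded, dominated convergence shows that this constant is $L$.

Thus $U_k\to LW$ in $L^n(\Omega)$. Finally, by (7.2),
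$$\|u_{k+1}-Lw\|_\infty\le C\big\|(R_kU_k^p+\varepsilon_k)^{1/p}-\lambda^{1/p}LW\big\|_{L^n}\to0.\qquad∎$$

## References

[AK] F. Abedin, J. Kitagawa, Inverse iteration for the Monge–Ampère eigenvalue problem, *Proc. Amer. Math. Soc.* 148 (2020), 4875–4886.

[B] C. Borell, Convex set functions in $d$-space, *Period. Math. Hungar.* 6 (1975).

[BL] H. J. Brascamp, E. H. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, *J. Funct. Anal.* 22 (1976).

[BoL] S. Bobkov, M. Ledoux, Weighted Poincaré-type inequalities for Cauchy and other convex measures, *Ann. Probab.* 37 (2009).

[CLYY] L. Chen, Y. Lin, J. Yang, W. Yi, A convergent inexact Abedin–Kitagawa iteration method for Monge–Ampère eigenvalue problems, arXiv:2505.06160.

[F] A. Figalli, *The Monge–Ampère Equation and Its Applications*, EMS, 2017.

[G] C. Gu, Triangles minimize the Monge–Ampère eigenvalue among planar bounded convex domains of a given area, arXiv:2609.15563.

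[L1] N. Q. Le, The eigenvalue problem for the Monge–Ampère operator on general bounded convex domains, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 18 (2018), 1519–1559.

[L2] N. Q. Le, Convergence of an iterative scheme for the Monge–Ampère eigenvalue problem with general initial data, arXiv:2006.06564.

[L3] N. Q. Le, A spectral characterization and an approximation scheme for the Hessian eigenvalue, arXiv:2012.07670.

[L4] N. Q. Le, A variational approach to degenerate Monge–Ampère equations with mixed measures and monotonicity, arXiv:2603.19114.

[Li] P.-L. Lions, Two remarks on Monge–Ampère equations, *Ann. Mat. Pura Appl.* 142 (1985).

[Lu] E. Lutwak, Extended affine surface area, *Adv. Math.* 85 (1991).

[LZ] C. H. Lu, A. Zeriahi, A new approach to the Monge–Ampère eigenvalue problem, arXiv:2507.18409.

[N] V. H. Nguyen, Dimensional variance inequalities of Brascamp–Lieb type and a local approach to dimensional Prékopa's theorem, *J. Funct. Anal.* 266 (2014).

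[T] K. Tso, On a real Monge–Ampère functional, *Invent. Math.* 101 (1990).

[W] X.-J. Wang, A class of fully nonlinear elliptic equations and related functionals, *Indiana Univ. Math. J.* 43 (1994).

[Z] Y. Zhou, Uniqueness for the degenerate Monge–Ampère equation on arbitrary bounded convex domains, arXiv:2608.22519.
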